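# A short proof that compact finite-rank nilspaces are factors of nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, González-Sánchez and Szegedy proved that every compact finite-rank nilspace is a factor of a universal nilspace, and hence of a nilmanifold. We give a short proof through a new structure theorem: every such nilspace is a finite-to-one factor of the product of a connected nilmanifold and a finite filtered abelian group. The existence of a product cover was left open in their paper. We also recover their inverse theorem for Gowers norms.

## 1. Introduction

A nilspace $X$ is a *factor* of $Y$ if there is a continuous fibration $Y\to X$. We abbreviate "compact finite-rank" to CFR. The main result of [CGS1] is the following. The definition of "universal" is recalled in §5.

**Theorem A** ([CGS1, Theorem 1.4]). *Every $k$-step CFR nilspace is a factor of a $k$-step universal nilspace, which is a filtered nilmanifold of degree $k$.*

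**Previous work.** Antolín Camarena and Szegedy [ACS] showed that a nilspace whose structure groups are tori is a nilmanifold; see also [C2, GMV2]. Szegedy [Sz, Theorem 7] showed that a finite nilspace is a factor of a finite filtered abelian group. The difficulty in Theorem A is the interaction between toral and finite structure groups.

The only earlier proof I know is the original one. It starts from the presentation of a CFR nilspace as a quotient of a free nilspace [CGS2], which requires a theory of non-compact nilspaces. It then constructs a weakly-splitting cover using the Hall–Petresco formula, parametrizes free nilspaces by Zariski closures, and proves an extension theorem and a splitting theorem for universal nilspaces. These are combined in an induction.

The later paper [CGS3] starts from the same presentation and proves a different statement, that every CFR nilspace *embeds* in a nilmanifold. This settles the Jamneshan–Tao conjecture.

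**What is new.** We use none of those steps. Instead we write down a cover directly.

**Theorem B.** *Let $X$ be a $k$-step CFR nilspace, and let $H$ be the identity component of its translation group. There are a subgroup $\Lambda\le H$, a finite nilspace $B=\prod_{j=1}^r\mathcal D_{w_j}(\mathbb Z/M\mathbb Z)$ with $1\le w_j\le k$, and a morphism $f:B\to X$ with the following properties. The space $H/\Lambda$ is a filtered nilmanifold of degree $k$ with connected filtration groups, and*
$$\psi:H/\Lambda\times B\to X,\qquad \psi(h\Lambda,b)=h(f(b))$$
*is a continuous fibration whose fibres have bounded finite size.*

In the discussion after [CGS1, Definition 3.1], a cover by the product of a toral nilspace and a finite nilspace is called the "ideal situation", and its existence is left open. Theorem B provides one.

The idea is to find a periodic morphism $f$ that accounts for the component groups of all the structure groups. The group $H$ accounts for their identity components. Since bounded real polynomials are constant, the stabilizers of the points $f(b)$ are commensurable lattices, and $\Lambda$ is their intersection.

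Theorem B already shows that $X$ is a factor of a nilmanifold. The universal form follows by passing to a free nilpotent group (§5). Finiteness of the fibres gives the inverse theorem of [CGS1] by the pigeonhole principle (§6).

Beyond basic nilspace formalism, we use one nilspace theorem, the lifting of small translations from [ACS], stated as (T) below. It concerns only identity components, and is vacuous for finite nilspaces. No result of [CGS1], [CGS2] or [CGS3] is used.

## 2. Background

A *nilspace* is a set $X$ with distinguished maps $\{0,1\}^n\to X$, called cubes, satisfying three axioms.

- Cubes remain cubes after precomposition with a *cube map*, meaning a map $\{0,1\}^m\to\{0,1\}^n$ each of whose coordinates is $0$, $1$, $v_s$ or $1-v_s$.
- Every map $\{0,1\}\to X$ is a cube.
- Every *corner* extends to a cube. A corner is a map on $\{0,1\}^n\setminus\{1^n\}$ that is a cube on each face $\{v_s=0\}$.

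The nilspace is *$k$-step* if this extension is unique for $n=k+1$. It is *compact* if $X$ is compact metrizable and the cube sets are closed. A *morphism* is a cube-preserving map. A morphism $\psi$ is a *fibration* if, for every $n\ge0$ and every $n$-corner $c$, each completion of $\psi\circ c$ lifts to a completion of $c$. Fibrations compose. They are surjective on cubes, since one can lift a vertex at a time.

A *filtration* of degree $k$ is a chain $G=G_0=G_1\ge\dots\ge G_{k+1}=\{1\}$ with $[G_i,G_j]\le G_{i+j}$. The cubes on $G$ form the group generated by the maps equal to some $g\in G_i$ on a face of codimension $i$ and to $1$ elsewhere. Their images make $G/\Gamma$ a $k$-step nilspace, for any subgroup $\Gamma$. This is a *filtered nilmanifold* if $G$ is a Lie group (possibly disconnected), the $G_i$ are closed, and $\Gamma\cap G_i$ is a lattice in $G_i$ for every $i$. Here "lattice" means discrete cocompact subgroup.

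We write $\mathcal D_d(A)$ for an abelian group $A$ with the filtration that equals $A$ up to index $d$ and is trivial afterwards. Its cubes are the maps with zero alternating sum on every $(d+1)$-dimensional face.

The following three facts are standard. See [C1, §§3.2–3.3], [C2, §2.1] and [GMV1, Remark 7.4].

**(S1) Structure groups.** A $k$-step nilspace has canonical factors $X=X_k\to\dots\to X_0=\{\ast\}$, and the projections $\pi_i:X\to X_i$ are fibrations. An abelian group $A_i$ acts freely on $X_i$, and its orbits are the fibres over $X_{i-1}$. If $f:Y\to X_i$ is a morphism, the morphisms with the same projection to $X_{i-1}$ are exactly the maps $f+P$ with $P:Y\to\mathcal D_i(A_i)$ a morphism.

If $X$ is compact, so are $X_i$ and $A_i$, and the projections and actions are continuous. The nilspace is *CFR* if each $A_i$ is the product of a torus $A_i^0$ and a finite group.

**(S2) Fibration criterion.** A morphism of $k$-step nilspaces induces homomorphisms of their structure groups. It is a fibration if and only if these are all onto. For $\psi:G/\Gamma\to X$, the image of the $i$-th homomorphism is
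$$I_i(\psi)=\{\pi_i\psi(g\Gamma)-\pi_i\psi(\Gamma):g\in G_i\}\le A_i .$$
In particular, a homomorphism $G\to G'$ that maps each $G_i$ onto $G'_i$ and $\Gamma$ into $\Gamma'$ induces a fibration $G/\Gamma\to G'/\Gamma'$.

**(S3) Translations.** A *translation of height $i$* is a homeomorphism of $X$ that preserves cubes when applied on any one face of codimension $i$. These form a group $\Theta_i(X)$, and the groups $\Theta_i(X)$ form a filtration of degree $k$ on $\Theta_1(X)$. Thus cubes of $\Theta_1(X)$, acting pointwise, preserve cubes of $X$.

Translations induce translations of the same height on each $X_j$, and $\Theta_j(X_j)=A_j$. In particular, $\Theta_i(X)$ acts trivially on $X_{i-1}$, and translations commute with the action of $A_j$ on $X_j$.

We also use the following theorem of [ACS]. Proofs are published in [C2, Theorem 2.9.10] and [GMV2, §3].

**(T)** *Let $X$ be a $k$-step CFR nilspace. Then each $\Theta_i(X)$ is a Lie group in the uniform topology, and the map of identity components $\Theta_i(X)^0\to\Theta_i(X_{k-1})^0$ is onto.*

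Put $H_i=\Theta_i(X)^0$ and $H=H_1$. Commutators of connected groups are connected, so the closed subgroups $H_i$ form a filtration of $H$. Iterating (T) gives:
$$H_i\text{ acts on }X_i\text{ through a surjection }H_i\to A_i^0. \tag{1}$$

### Weighted lattices

A *weighted lattice* is a nilspace $W=\prod_{j=1}^r\mathcal D_{w_j}(\mathbb Z)$ with all $w_j\ge1$. Thus $W=\mathbb Z^r$, with filtration $W_i=\langle e_j:w_j\ge i\rangle$. A map $c:\{0,1\}^n\to W$ is a cube when each coordinate $c_j$ is an integer combination of indicators of faces of codimension at most $w_j$. A map on $W$ is *periodic* if it is invariant under $MW$ for some integer $M\ge1$.

For $a\in\mathbb Z_{\ge0}^r$, put $|a|=\sum_jw_ja_j$. Split the coordinates of $\{0,1\}^{|a|}$, in order, into $a_j$ blocks of size $w_j$ for $j=1,\dots,r$. Call these the blocks of type $j$. Define a cube $q_a$ on $W$ by
$$q_a(v)_j=\#\{\text{blocks of type }j\text{ on which }v\equiv1\}.$$

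The morphisms $P:W\to\mathcal D_d(A)$ are exactly the polynomials
$$P(x)=\sum_{|a|\le d}\binom{x_1}{a_1}\cdots\binom{x_r}{a_r}z_a,\qquad z_a\in A. \tag{2}$$
Indeed, the alternating sum of $P$ over the cube $x+q_a$ is the iterated difference $\pm\Delta^aP(x)$. For a morphism this vanishes when $|a|>d$, and Newton's formula gives (2). Conversely, on any cube of $W$ the binomial product in (2) is an integer-valued polynomial in $v$ of degree at most $d$.

Two consequences will be used. If $A$ is finite, then $P$ is periodic. If $A=\mathbb R^m/\mathbb Z^m$, the morphisms are exactly the reductions of real polynomials of weighted degree at most $d$.

## 3. Three lemmas

The first lemma is a case of known lifting results; compare [Sz, Theorem 5]. We give a direct proof.

**Lemma 1 (lifting).** *Let $\psi:Y\to X$ be a continuous fibration of compact nilspaces, and let $W$ be a weighted lattice. Every periodic morphism $g:W\to X$ lifts to a morphism $f:W\to Y$.*

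*Proof.* We first define $f_0:\mathbb Z_{\ge0}^r\to Y$, by induction on $|a|$, so that $\psi f_0=g$ and every $f_0\circ q_a$ is a cube. Let $f_0(0)$ be any lift of $g(0)$.

For $a\ne0$, the cube $q_a$ takes the value $a$ at its top vertex. On a face $\{v_s=0\}$, with $s$ in a block of type $j$, it equals $q_{a-e_j}$ composed with the projection deleting that block. So $f_0\circ q_a$ is already defined off the top vertex, and is a corner. Its image under $\psi$ is completed by $g\circ q_a$. The fibration property supplies $f_0(a)$.

Now let $c$ be any cube on $W$, and write $\mathbf 1=(1,\dots,1)$. For a face $\sigma$, the function $1-1_\sigma$ is the sum of the indicators of the other faces parallel to $\sigma$. Hence, for all large integers $t$, each $c_j+t$ is a sum, without signs, of indicators of faces of codimension at most $w_j$. Each such indicator is a product of $w_j$ factors of the form $v_s$, $1-v_s$ or $1$. Listing these factors gives a cube map $\phi$ with $c+t\mathbf 1=q_a\circ\phi$ for some $a$. Therefore $f_0\circ(c+t\mathbf 1)$ is a cube for all large $t$.

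Let $M$ be a period of $g$. By compactness and a diagonal argument, there is a sequence of multiples $t\to\infty$ of $M$ along which $f(x)=\lim f_0(x+t\mathbf 1)$ exists for every $x\in W$. Then $\psi f=g$, and $f$ is a morphism because cube sets are closed. ∎

**Lemma 2 (periodic lifting).** *Let $X$ be a $k$-step CFR nilspace. Every periodic morphism $g:W\to X_{k-1}$ lifts to a periodic morphism $W\to X$.*

*Proof.* Let $M$ be a period of $g$, and let $f$ be a lift given by Lemma 1. By (S1),
$$R(x,t)=f(x+Mt)-f(x)$$
is a morphism $W\times W\to\mathcal D_k(A_k)$. Modulo $A_k^0$ it is periodic, and it vanishes at $t=0$. After replacing $M$ by a multiple, we may therefore assume that $R$ takes values in $A_k^0=\mathbb R^m/\mathbb Z^m$.

Lift $R$ to a real polynomial $\tilde R$ of weighted degree at most $k$. By the definition of $R$, the polynomial
$$E(x,t,u)=\tilde R(x,t)+\tilde R(x+Mt,u)-\tilde R(x,t+u)$$
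takes values in $\mathbb Z^m$ at integer points. So it has rational coefficients.

Put $Q(x)=\tilde R(x,-x/M)$. This has weighted degree at most $k$, so $f'=f+(Q\bmod\mathbb Z^m)$ is another morphism lifting $g$. Modulo $\mathbb Z^m$ we have
$$f'(x+Mt)-f'(x)=\tilde R(x,t)+Q(x+Mt)-Q(x)=E(x,t,-t-x/M).$$
The right side is a rational polynomial in $(x,t)$, so it has some period $N$ modulo $\mathbb Z^m$. The left side vanishes at $t=0$, hence for all $t\in NW$. Thus $f'$ has period $MN$. ∎

The last lemma is an elementary case of the rigidity of morphisms in [ACS].

**Lemma 3 (rigidity).** *Let $X$ be a $k$-step CFR nilspace with a compatible metric $d$. There is $\varepsilon>0$ such that any two morphisms $u,u':\mathcal D_1(\mathbb Z)\to X$ with $u(0)=u'(0)$ and $\sup_nd(u(n),u'(n))<\varepsilon$ are equal.*

*Proof.* We induct on $k$, the case $k=0$ being trivial. For small $\varepsilon$, uniform continuity of $\pi_{k-1}$ and induction give $\pi_{k-1}u=\pi_{k-1}u'$. So $u'-u$ is a morphism into $\mathcal D_k(A_k)$.

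The group $A_k$ acts freely and continuously, and $A_k$ and $X$ are compact. Hence, for small $\varepsilon$, the map $u'-u$ takes values in $A_k^0=\mathbb R^m/\mathbb Z^m$ and has a lift $P:\mathbb Z\to\mathbb R^m$ with $\|P\|_\infty<2^{-k-1}$. Then $\Delta^{k+1}P$ is integer-valued and has norm less than $1$, so it vanishes. Thus $P$ is a bounded polynomial, and $P\equiv P(0)=0$. ∎

## 4. Proof of Theorem B

**Step 1: the finite part.** We claim that there are a weighted lattice $W$ with weights at most $k$ and a periodic morphism $f:W\to X$ such that
$$I_i(f)+A_i^0=A_i\qquad(1\le i\le k). \tag{3}$$
For $k=0$, take $W=\{0\}$. For $k\ge1$, take such a morphism $W'\to X_{k-1}$ by induction, and lift it to a periodic morphism $f':W'\to X$ by Lemma 2. Choose torsion elements $z_1,\dots,z_s\in A_k$ that generate $A_k/A_k^0$, and set
$$W=W'\times\mathcal D_k(\mathbb Z^s),\qquad f(x,y)=f'(x)+\sum_l y_lz_l .$$
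This is a periodic morphism. It satisfies (3) for $i<k$ by induction, and for $i=k$ by the choice of the $z_l$.

Let $M$ be a period of $f$, and regard $f$ as a morphism on $B=W/MW$.

**Step 2: the fibration.** Define
$$\Lambda=\{h\in H:h(f(b))=f(b)\text{ for all }b\in B\}.$$
The map $\psi(h\Lambda,b)=h(f(b))$ on $H/\Lambda\times B=(H\times B)/(\Lambda\times\{0\})$ is well defined and continuous. It is a morphism by (S3). By (1) and (3), we have $I_i(\psi)=I_i(f)+A_i^0=A_i$ for every $i$. So $\psi$ is a fibration by (S2). In particular, it is onto.

**Step 3: the fibres are finite.** Take $\varepsilon$ from Lemma 3. Fix $b\in B$, and let $\Lambda^b$ be the stabilizer of $f(b)$ in $H$. Suppose that $h,h'\in\Lambda^b$ and that the maps $hf$ and $h'f$ are uniformly $\varepsilon$-close. For any $b'\in B$, apply Lemma 3 to their compositions with $n\mapsto b+n(b'-b)$. Taking $n=1$ gives $hf(b')=h'f(b')$, so $hf=h'f$.

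Thus the orbit of $f$ under $\Lambda^b$ is an $\varepsilon$-separated subset of the compact space $X^B$, and is finite. The stabilizer of $f$ is $\Lambda$, so $[\Lambda^b:\Lambda]<\infty$. Every fibre of $\psi$ has at most $\sum_{b\in B}[\Lambda^b:\Lambda]$ points.

**Step 4: $\Lambda$ is discrete.** Let $\lambda\in\Lambda$ be uniformly $\varepsilon$-close to the identity. By Step 2, any $x\in X$ has the form $hf(b)$. The morphisms $n\mapsto h^nf(b)$ and $n\mapsto\lambda h^nf(b)$ agree at $0$ and are $\varepsilon$-close. By Lemma 3 they agree at $n=1$, so $\lambda x=x$. Hence $\lambda$ is the identity.

**Step 5: $\Lambda\cap H_i$ is cocompact in $H_i$.** Let $x=f(0)$. For $i-1\le j\le k$, let $S_j$ be the stabilizer of $\pi_j(x)$ in $H_i$. Then $S_{i-1}=H_i$. For $j\ge i$, (S3) shows that
$$S_{j-1}\to A_j,\qquad h\mapsto\pi_j(hx)-\pi_j(x)$$
is a continuous homomorphism with kernel $S_j$. Since $H_j\le S_{j-1}$, its image contains $A_j^0$ by (1), and is therefore compact. By the open mapping theorem, $S_{j-1}/S_j$ is compact.

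Hence $S_k$ is cocompact in $H_i$. By Step 3, $\Lambda\cap H_i$ has finite index in $S_k$, so it is cocompact too. This proves Theorem B. ∎

## 5. Proof of Theorem A

It remains to cover $H/\Lambda\times B$ by a universal nilspace. We use the familiar device of passing to a free nilpotent group; compare [GTZ, §9].

### The definition

Take finitely many symbols with weights in $\{1,\dots,k\}$. The weight of an iterated commutator of symbols is the sum of the weights of its entries. The *free graded $k$-step nilpotent group* $\Gamma$ is the free group on the symbols, modulo the normal closure of the iterated commutators of weight greater than $k$. It is filtered by the subgroups $\Gamma_i$ generated by the symbols and iterated commutators of weight at least $i$.

A *free nilspace* is a product $V=\prod_{i=1}^k\mathcal D_i(\mathbb Z^{a_i}\times\mathbb R^{b_i})$. Its *discrete part* is $\prod_i\mathcal D_i(\mathbb Z^{a_i})$.

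Unwinding [CGS1, Definitions 3.4–3.7], a *universal nilspace* is an orbit space $V/\Gamma$, with the image cubes, where such a group $\Gamma$ acts faithfully by translations on such a $V$, and the following hold for all $i$.

- **(U1) Filtration.** We have $\Gamma_i=\Gamma\cap\Theta_i(V)$, and the weight of each symbol is its greatest height as a translation.
- **(U2) Pure and fibre-transitive.** An element of $\Gamma$ acting trivially on $V_{i-1}$ lies in $\Gamma_i$. If $\gamma\in\Gamma$ and $\pi_{i-1}(\gamma x)=\pi_{i-1}(x)$, then $\gamma x\in\Gamma_ix$.
- **(U3) Fibre-discrete and fibre-cocompact.** The elements of $\Theta_i(V_i)=\mathbb Z^{a_i}\times\mathbb R^{b_i}$ induced by $\Gamma$ form a lattice.
- **(U4) Orthogonal.** The group induced by $\Gamma$ on the discrete part is generated by shifts along coordinate axes. Its elements of height $i$ are exactly those induced by $\Gamma_i$.

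### The classical model of $\Gamma$

Let $L_{\mathbb Z}$ be the free Lie ring on the same symbols, modulo brackets of weight greater than $k$. By Witt's theorem it is a free abelian group [Se, Part I, Ch. IV]. So it is a lattice in the graded Lie algebra $L=L_{\mathbb Z}\otimes\mathbb R=\bigoplus_{i=1}^kL^{(i)}$.

The Baker–Campbell–Hausdorff product $*$ makes $L$ a simply connected nilpotent Lie group, filtered by $L_i=\bigoplus_{j\ge i}L^{(j)}$. Sending each symbol to itself gives a filtered homomorphism $\Gamma\to(L,*)$. Passing to the associated graded Lie rings gives
$$L_{\mathbb Z}\longrightarrow\bigoplus_i\Gamma_i/\Gamma_{i+1}\longrightarrow\bigoplus_iL_i/L_{i+1}=L .$$
The first map is onto and the composite is the inclusion. So the second map is injective, with image $L_{\mathbb Z}$. Consequently,
$$\Gamma\le(L,*),\qquad\Gamma\cap L_i=\Gamma_i,\qquad\Gamma_i/\Gamma_{i+1}\text{ is a lattice in }L^{(i)}. \tag{4}$$

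### The cover

Take $H$, $\Lambda$ and $B=W/MW$ from §4, and let $\mathfrak h_i$ be the Lie algebra of $H_i$. By Mal'cev's theorem, the logarithms of a lattice in a simply connected nilpotent Lie group span its Lie algebra [CG, §5.1]. Apply this to the preimage of $\Lambda\cap H_i$ in the universal cover of $H_i$. We obtain a basis of $\mathfrak h_i$ consisting of vectors $\xi_{i,l}$ with $\exp\xi_{i,l}\in\Lambda$.

Take a symbol $x_{i,l}$ of weight $i$ for each $\xi_{i,l}$, and a symbol $y_j$ of weight $w_j$ for each $j\le r$. Form $\Gamma$ and $L$ on these symbols. Define Lie algebra homomorphisms $\rho:L\to\mathfrak h_1$ and $p:L\to\mathbb R^r$, with $\mathbb R^r$ abelian, by
$$\rho(x_{i,l})=\xi_{i,l},\quad\rho(y_j)=0,\qquad p(x_{i,l})=0,\quad p(y_j)=Me_j .$$
Since $[\mathfrak h_i,\mathfrak h_j]\subseteq\mathfrak h_{i+j}$, the map $\rho$ is well defined and $\rho(L_i)\subseteq\mathfrak h_i$. Put
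$$G=p^{-1}(\mathbb Z^r),\qquad G_i=G\cap L_i,\qquad G^{(i)}=G\cap L^{(i)} .$$
Then $(G,*)$ is a closed subgroup of $L$ containing $\Gamma$. By (4), each $\Gamma_i/\Gamma_{i+1}$ is a lattice in the closed subgroup $G^{(i)}\cong G_i/G_{i+1}$ of $L^{(i)}$. Hence $G/\Gamma$ is a filtered nilmanifold of degree $k$.

Consider the continuous homomorphism
$$G\to H\times B,\qquad g\mapsto(\exp\rho(g),\ p(g)\bmod M).$$
It maps $\Gamma$ into $\Lambda\times\{0\}$. It maps $G_i$ onto $H_i\times B_i$, because this group is generated by the images of the lines $\mathbb Rx_{i,l}$ and of the elements $y_j/M$ with $w_j\ge i$. By (S2) and Theorem B, we obtain continuous fibrations
$$G/\Gamma\longrightarrow H/\Lambda\times B\longrightarrow X .$$

### $G/\Gamma$ is universal

The set $G=\bigoplus_iG^{(i)}$ is also an additive group. With the filtration $(G_i)$, it is the free nilspace $V=\prod_i\mathcal D_i(G^{(i)})$. The projection to its discrete part is $p:V\to W$.

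We claim that $V$ and $(G,*)$ have the same cubes. The cubes of $V$ are the maps
$$v\mapsto\sum_{S\subseteq\{1,\dots,n\}}v_Sg_S,\qquad\text{where } v_S=\prod_{s\in S}v_s\text{ and } g_S\in G_{|S|}.$$
Real multiples of brackets of such maps again have this form, since $[v_Sg,v_Tg']=v_{S\cup T}[g,g']$ and $p$ kills brackets. So the cubes of $V$ form a group under $*$, and this group contains the generating cubes of $(G,*)$. The identity $(G,*)\to V$ is therefore a morphism. It is a fibration by (S2), hence surjective on cubes. This proves the claim.

Let $\gamma\in\Gamma$ act on $V$ by $x\mapsto x*\gamma^{-1}$. This action is faithful, and $V/\Gamma=G/\Gamma$. Since $V_{i-1}=G/G_i$, we have the cycle of implications
$$\gamma\in G_i\ \Rightarrow\ \gamma\in\Theta_i(V)\ \Rightarrow\ \gamma\text{ fixes }V_{i-1}\text{ pointwise}\ \Rightarrow\ \gamma\text{ fixes a point of }V_{i-1}\ \Rightarrow\ \gamma\in G_i .$$
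Together with (4), this gives (U1) and (U2).

It also shows that $\gamma$ induces an element of $\Theta_i(V_i)$ exactly when $\gamma\in\Gamma_i$. In that case $\gamma$ acts on $V_i$ by subtracting its component of weight $i$. These components form a lattice in $G^{(i)}$, which gives (U3).

Finally, $\gamma$ acts on $W$ by subtracting $p(\gamma)$, and
$$p(\Gamma_i)=\langle Me_j:w_j\ge i\rangle=p(\Gamma)\cap W_i .$$
This gives (U4) and proves Theorem A. ∎

## 6. The inverse theorem

The following corollary contains [CGS1, Theorem 1.2], whose bound on the exponent is $C\exp(Z)^C$. The embedding theorem of [CGS3] gives the stronger conclusion $Z'=Z$, which we do not reprove.

**Corollary C.** *For $k\ge1$ and $0<\delta\le1$, there are a constant $C$ and a finite family of filtered nilmanifolds of degree $k$, with Riemannian metrics, such that the following holds. Let $Z$ be a finite abelian group, and let $u:Z\to\mathbb C$ be $1$-bounded with $\|u\|_{U^{k+1}}\ge\delta$. Then there are*

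- *a finite abelian group $Z'$ of the same rank as $Z$, with exponent $\exp(Z')\le C\exp(Z)$, and a surjective homomorphism $\tau:Z'\to Z$;*
- *a member $Y$ of the family and a polynomial map (that is, a morphism) $g:\mathcal D_1(Z')\to Y$;*
- *a $1$-bounded $C$-Lipschitz function $F:Y\to\mathbb C$,*

*such that*
$$\Big|\mathbb E_{x\in Z}\,u(x)\,\overline{\mathbb E_{y\in\tau^{-1}(x)}F(g(y))}\Big|\ge\delta^{2^{k+1}}/4 .$$

*Proof.* As in [CGS1], we start from the nilspace inverse theorem [CS, Theorem 1.6]. It gives a $k$-step CFR nilspace $X$ from a finite list, a morphism $\varphi:\mathcal D_1(Z)\to X$, and a $1$-bounded $m$-Lipschitz function $F_0$ on $X$, such that $|\langle u,F_0\circ\varphi\rangle|\ge\delta^{2^{k+1}}/2$. The list and $m$ depend only on $k$ and $\delta$. For each $X$ in the list, fix $\psi:Y\to X$ as in Theorem B. Let $d$ bound the sizes of all their fibres.

Write $Z=\mathbb Z^n/K$, where $n$ is the rank of $Z$. By Lemma 1, there is a morphism $g:\mathcal D_1(\mathbb Z^n)\to Y$ with $\psi(g(x))=\varphi(x+K)$.

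For $x\in\mathbb Z^n$ and $t\in K$, the sequence $y_j=g(x+jt)$ stays in one fibre of $\psi$. The map $v\mapsto y_{j+v_1+\dots+v_{k+1}}$ is a cube. By unique completion, any $k+1$ consecutive terms determine both the next term and the previous one. By the pigeonhole principle, the sequence has period at most $d^{k+1}$.

Thus $g$ descends to $Z'=\mathbb Z^n/NK$, where $N=(d^{k+1})!$. This group has $n$ generators and maps onto $Z$, so it has rank $n$. Its exponent divides $N\exp(Z)$. With $\tau:Z'\to Z$ the quotient map, we have $F_0\circ\psi\circ g=F_0\circ\varphi\circ\tau$. The average of this function over $\tau^{-1}(x)$ is $F_0(\varphi(x))$.

By Arzelà–Ascoli, the possible functions $F_0\circ\psi$ lie in a compact subset of the unit ball of $C(Y)$. Lipschitz functions are dense in that ball, so finitely many $1$-bounded Lipschitz functions approximate all of them uniformly to within $\delta^{2^{k+1}}/4$. Take $F$ to be such an approximation to $F_0\circ\psi$. ∎
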